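\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Resummed Virial Expansion and Universal $1/t$ Thermalization after a Quench to Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At second order in the fugacity, a thermal Bose gas quenched from non-interacting to unitarity settles into a steady momentum distribution [Sun {\it et al.}, Phys. Rev. Lett. {\bf 125}, 110404 (2020)]. In this letter we follow the gas beyond this plateau, all the way to equilibrium. We obtain the plateau in closed form and show that it is not thermal, even at zero momentum. All higher virial coefficients grow with time. By the standard low-density argument of kinetic theory, their leading terms sum to a linearized Boltzmann equation, whose initial condition we find exactly and whose long-time solution we derive with uniform error bounds. The gas thermalizes completely, and the crossover momentum moves from $k^*\lambda=4.51$ to $4.95$, where $\lambda$ is the thermal wavelength. The relaxation is algebraic: a $k^{-6}$ tail of fast atoms decays through a self-similar cascade, and the temperature of the remaining gas obeys $T(t)=T_\infty-5\hbar/(6\pi k_Bt)$. The coefficient is independent of density, temperature and atomic mass. It is the same for a quench to any negative scattering length, and for a balanced Fermi gas.
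\end{abstract}

\maketitle

How an isolated quantum system returns to equilibrium is a question that ultracold atoms can address directly. A Feshbach resonance switches the interaction on faster than the gas can respond, and the momentum distribution can then be followed in time. Quenches to unitarity are of special interest, because the interaction brings no scale of its own. They have been performed with both bosons \cite{Makotyn,Eigen} and fermions \cite{Dyke}.

The early stage of such a quench is governed by pairs of atoms and is well understood \cite{Sykes,Qi,Cui,Sharell}. For a thermal gas, Sun, Zhang and Zhai made this picture systematic by expanding the dynamics in the fugacity $z$ \cite{Sun}. They evaluated the order $z^2$ numerically and found a steady state in which atoms have been moved across a momentum $k^*\lambda=4.5$, close to the measured value $4.4$ \cite{Eigen}. They also concluded that this state is thermal at low momentum but not in its far tail. The method has since been applied to narrow resonances \cite{Yang} and to mixtures \cite{Yang2}, again at order $z^2$.

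The late stage is less clear. Reference \cite{Sun} notes that the expansion is valid only if no coefficient diverges with time, and to our knowledge this condition has not been examined beyond second order. A recent theory that reaches late times uses one phenomenological decay time, which gives exponential saturation \cite{Sharell}. Two other lines of work suggest that there is more to find. For equilibrium transport coefficients, the virial series is singular and must be resummed into a linearized Boltzmann equation \cite{Fujii}. For Boltzmann equations whose collision rate falls with velocity, slowly decaying initial tails lead to algebraic bounds on the relaxation \cite{Carlen,He}.

In this letter we determine the leading change of the momentum distribution on the collisional time scale, which requires terms of every order in $z$. We find that the steady state of Ref. \cite{Sun} is a prethermal plateau, and that the condition on the coefficients fails from third order on. Our main result, Eqs. \ref{main} and \ref{law}, gives the subsequent approach to equilibrium, including its exponent, its amplitude and its scaling function.

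\textit{General Framework.} A uniform ideal Bose gas at temperature $T$ and fugacity $z\ll1$ evolves for $t>0$ under a lossless Hamiltonian $\hat H$ with scattering length $a_\text{s}=\infty$. We set $\hbar=k_B=1$ and use $\lambda=\sqrt{2\pi/(mT)}$, $t_\lambda=1/T$ and $x=k\lambda/\sqrt{2\pi}$. The density is $n\simeq z/\lambda^3$, and the virial series reads
\begin{equation}
\delta n_{\bf k}(t)=n_{\bf k}(t)-n_{\bf k}(0)=\sum_{l\geq2}z^lA_l(x,t).
\end{equation}
Our strategy is to compare the evolving state with the Gibbs state of $\hat H$ at the same $z$ and $T$. That state is stationary, so all the dynamics lies in the difference, which starts at order $z^2$.

At this order only the relative $s$-wave motion of a pair is affected. In thermal units its Hamiltonian is $-\partial_r^2$ on $r>0$. The quench changes the boundary condition from Dirichlet ($\hat H_D$) to Neumann ($\hat H_N$). The eigenstates $|q_D\rangle$ and $|q_N\rangle$ are $\sqrt{2/\pi}\sin qr$ and $\sqrt{2/\pi}\cos qr$. By the method of images, $\hat D=e^{-\hat H_N}-e^{-\hat H_D}$ has the kernel $2G(r+r')$, with $G(s)=e^{-s^2/4}/\sqrt{4\pi}$. Since $e^{-\hat H_N}$ does not evolve, the relative density matrix changes by
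\begin{equation}
\hat D-e^{-i\hat H_Nt/t_\lambda}\hat De^{i\hat H_Nt/t_\lambda}. \label{pair}
\end{equation}

Consider an $s$-wave operator with diagonal elements $w(q)$ in the basis $|q_D\rangle$. Its contribution to $n_{\bf k}$ carries a factor $2$ for the two atoms, a Jacobian $8$ from the total momentum $2({\bf x}-{\bf q})$, and the center-of-mass weight $e^{-({\bf x}-{\bf q})^2}$. After the angular average the contribution is $z^2\mathcal I[w]$, with
\begin{align}
\mathcal I[w](x)&=16\int_0^\infty dq\,w(q)\,e^{-x^2-q^2}\frac{\sinh2xq}{2xq}\nonumber\\
&=\frac4x\,\text{P}\!\int_{-\infty}^\infty\frac{dq}{q}\,w(|q|)\,e^{-(x-q)^2}. \label{map}
\end{align}

The limit $t\to\infty$ can now be taken exactly. The operator $\hat D$ is trace class, because its kernel is a smooth, rapidly decaying function of $r+r'$. Moreover, $e^{i\hat H_Dt}e^{-i\hat H_Nt}$ converges strongly to a wave operator that sends $|q_N\rangle$ to $|q_D\rangle$ up to a phase. The weight in the first line of Eq. \ref{map} is bounded, so the second term of Eq. \ref{pair} contributes through $\langle q_N|\hat D|q_N\rangle$. We write $w_-=\langle q_D|\hat D|q_D\rangle$ and $w_+=\langle q_N|\hat D|q_N\rangle$. Integrating over $r-r'$ gives
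\begin{align}
w_\pm(q)&=\frac2\pi\int_0^\infty ds\,G(s)\left[\frac{\sin qs}{q}\pm s\cos qs\right]\nonumber\\
&=\frac{2}{\pi^{3/2}}\left[\frac{F(q)}{q}\pm F'(q)\right], \label{w}
\end{align}
where $F$ is the Dawson function,
\begin{equation}
F(q)=\frac12\int_0^\infty\!ds\,e^{-s^2/4}\sin qs=q\int_0^1\!ds\,e^{-q^2(1-s^2)}. \label{Dawson}
\end{equation}
Therefore
\begin{equation}
A_2(x,\infty)=\eta+\phi_0,\quad\eta=\mathcal I[w_-],\quad\phi_0=-\mathcal I[w_+]. \label{split}
\end{equation}
Here $\eta$ is the interaction correction of the Gibbs state, and $\phi_0$ describes atoms whose partners have flown away.

For the higher orders we use the binary-collision analysis of density expansions \cite{Zwanzig,Kawasaki}. The reduced density matrices $f_j$ obey the linear BBGKY hierarchy, and so do their differences $\delta f_j$ from the Gibbs state. At order $z^2$ we have just shown that $\delta f_1\to z^2\phi_0$. At order $z^3$, $\delta f_2$ contains the product $\delta f_1f_1+f_1\delta f_1$, in which one of these atoms meets a thermal atom. For $t\gg t_\lambda$ this is a steady flux of uncorrelated incoming pairs. It changes $\delta f_1$ at the constant rate given by the Boltzmann collision integral with the exact cross section \cite{Snider}.

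At unitarity the cross section times the relative velocity is $32\pi/(m|{\bf k}-{\bf k}'|)$. The rate is thus $-\gamma z^2L\phi_0$, where
\begin{equation}
\gamma=\frac{16z}{\sqrt{2\pi}\,t_\lambda}
\end{equation}
and
\begin{align}
L\phi=\int d^3p\,B(u)\big\langle&\phi(x)M(p)+M(x)\phi(p)\nonumber\\
&-\phi(x')M(p')-M(x')\phi(p')\big\rangle. \label{L}
\end{align}
Here $M(p)=(2\pi)^{-3/2}e^{-p^2/2}$, $u=|{\bf x}-{\bf p}|$ and $B(u)=1/u$. The bracket averages over the direction of the outgoing relative momentum.

The other processes at order $z^3$ require either that three atoms be close together or that the original pair meet again. Their rate vanishes as that pair separates, so they contribute $o(t)$. The same counting applies at each further order. An additional atom supplies one power of $z$, and it supplies a full power of $t$ only through a separate collision with a thermal partner. The time-ordered integral over $j$ such collisions gives
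\begin{equation}
A_{2+j}=\frac1{j!}\left(-\frac{16\,t}{\sqrt{2\pi}\,t_\lambda}\right)^{j}L^j\phi_0+o(t^j),\quad j\geq1. \label{secular}
\end{equation}
All these terms are comparable when $\tau=\gamma t$ is of order one. Their sum is
\begin{equation}
\delta n_{\bf k}(t)=z^2\left[A_2(x,t)+(e^{-\tau L}-1)\phi_0\right]+o(z^2), \label{resum}
\end{equation}
for $z\to0$ with $\tau$ bounded. For $t\gg t_\lambda$ the bracket is $\eta+\phi$, with $\phi=e^{-\tau L}\phi_0$.

Equations \ref{secular} and \ref{resum} have the usual status of the quantum Boltzmann equation in a dilute gas. They follow from power counting, and we do not claim a mathematical bound on the neglected many-body terms. The second-order results are exact, and the consequences of Eq. \ref{resum} are derived below without further assumptions.

\textit{Analytical Results and Experimental Comparison.} We first evaluate the plateau. From Eq. \ref{w}, $w_--w_+=-4F'/\pi^{3/2}$, and $F'/q=1/q-2F$. The convolutions of $\text{P}(1/q)$ and of $F(q)$ with $e^{-q^2}$ are $2\sqrt\pi F(x)$ and $\sqrt{\pi/2}\,F(x/\sqrt2)$. Hence
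\begin{equation}
A_2(x,\infty)=\frac{32}{\pi x}\left[\frac{1}{\sqrt2}F\!\left(\frac{x}{\sqrt2}\right)-F(x)\right]. \label{plateau}
\end{equation}
By Eq. \ref{Dawson} this also equals
\begin{equation*}
\frac8\pi\int_0^2dv\,e^{-vx^2/2}\left[\frac{\Theta(1-v)}{\sqrt{1-v}}-\frac1{\sqrt{1-v/2}}\right].
\end{equation*}
The last bracket is positive for $v<1$ and negative for $v>1$, so $e^{x^2/2}A_2(x,\infty)$ is strictly increasing. There is thus a single crossover momentum. It solves $F(x/\sqrt2)=\sqrt2F(x)$, which gives $x=1.801$, or $k^*\lambda=4.51$. At large $x$, Eq. \ref{plateau} behaves as $8/(\pi x^4)$, corresponding to a contact $32\pi z^2/\lambda^4$. Both values reproduce those of Ref. \cite{Sun}.

Secondly, we construct the equilibrium state with the same number and energy. The equilibrium correction, studied in Ref. \cite{Barth}, has a simple form at this order. Since $w_-/q=-2\pi^{-3/2}(F/q)'$, we have $\eta=-8J'(x)/(\pi^{3/2}x)$, where $J$ is the convolution of $F(q)/q$ with $e^{-q^2}$. Equation \ref{Dawson} and the substitution $y=s/\sqrt{2-s^2}$ give $J=\sqrt\pi\int_0^1dy\,e^{-x^2(1-y^2)/2}/(1+y^2)$, so that
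\begin{equation}
\eta(x)=\frac8\pi\int_0^1dy\,\frac{1-y^2}{1+y^2}\,e^{-x^2(1-y^2)/2}. \label{eta}
\end{equation}

Let $\Pi\phi$ be the combination of $M$ and $x^2M$ that carries the same number and energy as $\phi$. We have $\int_0^\infty w_+dq=\text{Tr}\hat D=1/2$. We also have $\int_0^\infty q^2w_+dq=0$, because $qF+q^2F'=(q^2F+F/2-q/2)'$. Equation \ref{map} is a three-dimensional Gaussian convolution, so $\int d^3x\,\phi_0=-8\pi^{3/2}$ and $\int d^3x\,x^2\phi_0=-12\pi^{3/2}$. It follows that
\begin{equation}
\frac{\delta n^\text{eq}_{\bf k}}{z^2}=\eta+\Pi\phi_0=\eta(x)+\frac{x^2-7}{\sqrt2}\,e^{-x^2/2}. \label{thermal}
\end{equation}
This is a unitary gas at $T_\infty=T(1+\sqrt2z)$. Multiplied by $e^{x^2/2}$, Eq. \ref{thermal} is again strictly increasing. Its single zero lies at $x=1.973$, or $k^*\lambda=4.95$.

The plateau and the equilibrium state therefore differ at the leading order of $\delta n_{\bf k}$. At $k=0$,
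\begin{align}
A_2(0,\infty)&=-16/\pi\approx-5.09,\nonumber\\
\delta n^\text{eq}_0/z^2&=4-8/\pi-7/\sqrt2\approx-3.50.
\end{align}
In contrast, their $k^{-4}$ tails coincide. This revises the picture of partial thermalization in Ref. \cite{Sun}. The comparison there was made for the full $n_{\bf k}$, in which the two distributions share the dominant term $ze^{-x^2/2}$.

Thirdly, we check that none of the growing terms in Eq. \ref{secular} vanishes. The expansion $F=1/(2q)+1/(4q^3)+O(q^{-5})$ gives $w_+=-\pi^{-3/2}q^{-4}+O(q^{-6})$, and thus
\begin{equation}
\phi_0=\frac{4}{\pi x^6}+O(x^{-8}). \label{tail}
\end{equation}
This population, $32\pi^2n^2/k^6$ in physical units, consists of fast atoms emitted at the quench. It is the square of the outgoing $k^{-3}$ amplitude of the two-body solution \cite{Sharell}, doubled by thermal bunching.

A fast atom collides at the rate $\gamma/x$ with a partner that is nearly at rest, and the energy is shared uniformly. As shown in the Appendix, at large $x$ the equation $\partial_\tau\phi=-L\phi$ reduces to
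\begin{equation}
\partial_\tau Y=-\frac Yx+\frac4x\int_x^\infty\frac{dy}{y}\,Y(y). \label{frag}
\end{equation}
This is a fragmentation equation of the class solved in Ref. \cite{Ziff}. Its right-hand side maps $x^{-a}$ to $-(1-4/a)x^{-a-1}$. Hence
\begin{equation}
L^j\phi_0\simeq\frac4\pi\frac{(2)_j}{(6)_j}\,x^{-6-j}\quad(x\to\infty), \label{powers}
\end{equation}
where $(a)_j=a(a+1)\cdots(a+j-1)$. Every $A_l$ with $l\geq3$ thus grows as $t^{l-2}$, and the plateau exists only for $t_\lambda\ll t\ll1/\gamma$.

The measured $k^*\lambda=4.4$ is much closer to the plateau value than to the equilibrium value, as expected of a prethermal state. We note, however, that the experiment has $n\lambda^3$ between $0.2$ and $2$ \cite{Eigen}, where $t_\lambda$ and $1/\gamma$ are not well separated. Resolving the drift of $k^*$ calls for a lower phase-space density.

\textit{Thermalization.} We now turn to $\tau\gg1$. Summing the terms of Eq. \ref{powers} gives an exact solution of Eq. \ref{frag},
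\begin{equation}
Y(x,\tau)=\frac{4}{\pi x^6}\,\Phi\!\left(\frac\tau x\right), \label{Y}
\end{equation}
with
\begin{equation}
\Phi(s)={}_1F_1(2;6;-s)=20\int_0^1dv\,v(1-v)^3e^{-sv}. \label{Phi}
\end{equation}
This function is positive, with $\Phi(0)=1$, $\Phi\simeq20/s^2$ at large $s$, and $\int_0^\infty\Phi\,ds=5$. It describes a front at $x\sim\tau$. Atoms beyond the front have not yet collided. Behind it lies a cascade $Y\simeq80/(\pi\tau^2x^4)$, which carries their energy down to thermal momenta. For a fixed cutoff $R$, the energy still held by the fast atoms is
\begin{equation}
\int_{x>R}d^3x\,\frac{x^2}{2}Y=\frac8\tau\int_0^{\tau/R}\Phi\,ds=\frac{40}{\tau}+O(\tau^{-2}), \label{energy}
\end{equation}
whereas their number is only $O(\tau^{-2})$.

This energy is missing from the rest of the gas. In the Appendix we prove, for the full operator of Eq. \ref{L}, that
\begin{align}
\phi(x,\tau)={}&\Pi\phi_0-\frac{40\,(x^2-3)\,e^{-x^2/2}}{3(2\pi)^{3/2}\,\tau}\nonumber\\
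&+Y(x,\tau)+O\!\left(\frac{1}{x^6(x+\tau)^2}\right), \label{theorem}
\end{align}
uniformly for $x>0$ and $\tau\geq1$. At every fixed momentum the second line is $O(\tau^{-2})$, so the gas does reach Eq. \ref{thermal}.

A temperature change $\delta T$ at fixed density changes $n_{\bf k}$ by $z(\delta T/2T)(x^2-3)e^{-x^2/2}$. The $1/\tau$ term of Eq. \ref{theorem} has exactly this shape, with $\delta T=-80zT/[3(2\pi)^{3/2}\gamma t]$. We insert $\gamma$ and restore $\hbar$ and $k_B$. To order $z^2$ and for $\gamma t\gg1$, we arrive at
\begin{equation}
n_{\bf k}(t)\simeq n^\text{eq}_{\bf k}[n,T(t)]+\frac{32\pi^2n^2}{k^6}\,\Phi\!\left(\frac{32\pi\hbar nt}{mk}\right), \label{main}
\end{equation}
\begin{equation}
T(t)=T_\infty-\frac{5}{6\pi}\frac{\hbar}{k_Bt}. \label{law}
\end{equation}
The error in Eq. \ref{main} is smaller than its last term by a factor of order $(k\lambda)^{-2}$.

Equivalently, the unthermalized energy per atom of the gas is $5\hbar/(4\pi t)$. The density drops out because the fraction of fast atoms and their collision rate are both proportional to $n$. This decay is slower than the $t^{-3/2}$ tail that hydrodynamic fluctuations produce after a quench in three dimensions \cite{Lux}.

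The same law holds for any final $a_\text{s}<0$. With $\kappa=-1/(a_\text{s}\sqrt{mT})$, the collision kernel becomes $B(u)=u/(u^2+4\kappa^2)$, which the Appendix includes. It remains to verify Eq. \ref{tail}. The boundary condition is now $\psi'(0)=\kappa\psi(0)$. The kernel of $\hat D$ is then $D(r+r')$, where $D$ is the decaying solution of $(\partial_s-\kappa)D=2G'$. The eigenstates are $\sqrt{2/\pi}\cos(qr-\theta)$ with $\tan\theta=\kappa/q$. Repeated integration by parts gives
\begin{align}
w_+&=\frac1\pi\int_0^\infty ds\,D(s)\left[\frac{\sin qs}{q}+s\cos(qs-2\theta)\right]\nonumber\\
&=\frac{2\,(\partial_s-\kappa)^2D|_{s=0}}{\pi q^4}+O(q^{-6}).
\end{align}
Since $(\partial_s-\kappa)^2D|_{s=0}=2G''(0)=-1/(2\sqrt\pi)$, the tail does not depend on $\kappa$. Equation \ref{law} is therefore unchanged, although $T_\infty$ and the time at which the law sets in depend on $a_\text{s}$.

For a balanced two-component Fermi gas, a pair contains one atom of each spin, and the cross section is half that of bosons. Thus $\phi_0$ and $\gamma$ are both halved, and Eq. \ref{law} is again unchanged.

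Two effects limit the time window in an experiment. First, a ramp of duration $t_r$ cuts off the tail near $k\sim\sqrt{m/t_r}$, so the law requires $1\ll\tau\ll\sqrt{t_\lambda/t_r}$. Secondly, we have left out three-body loss, as did Ref. \cite{Sun}. For bosons its rate per atom is of order $z^2T$ times an inelasticity factor \cite{Rem}. It adds a source to the equation for $\phi$, and the resulting heating has to be subtracted. Fermi gases, in which this loss is strongly suppressed, offer the cleaner test.

\textit{Conclusion.} We have extended the virial description of an interaction quench from the two-body stage to the final approach to equilibrium. The second-order steady state is a non-thermal plateau, given by Eq. \ref{plateau}. The higher orders remove it on the time scale $t_\lambda/z$, and the slowest remnant of the quench is a self-similar cascade whose energy decays as $5\hbar/(4\pi t)$ per atom. Since the cascade involves only atoms far above all many-body energy scales, we expect a similar law in degenerate gases, although we have not derived it there.

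\section*{Appendix: Derivation of Eq. \ref{theorem}}

We take $B(u)=u/(u^2+4\kappa^2)\leq1/u$ with fixed $\kappa\geq0$, and any bounded isotropic $\phi_0$ that obeys Eq. \ref{tail}. The operator $L$ is bounded on functions integrable against $1+x^2$, so $\phi$ is well defined and conserves number and energy. Constants $C,c>0$ are independent of $x$ and $\tau$. The separation into a tail and a core follows the idea of Refs. \cite{Caflisch,GMM}, and the decay estimate for the core follows that of Ref. \cite{Strain}.

\textit{Collision Kernel.} Write $-L=-\nu+K_+-K_-$. Here $\nu(x)=\int d^3p\,B(u)M(p)$, $K_-$ is the second term of Eq. \ref{L}, and $K_+$ contains the two gain terms. The rate $\nu$ lies between $c/(1+x)$ and $C/(1+x)$, and $\nu=x^{-1}+O(x^{-3})$. The angular average of $1/u$ gives
\begin{equation}
|K_-f(x)|\leq M(x)\int d^3y\,\frac{|f(y)|}{\max(x,y)}. \label{Kminus}
\end{equation}

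In a collision of ${\bf y}$ with ${\bf p}$, let $P=|{\bf y}+{\bf p}|$ and $u=|{\bf y}-{\bf p}|$. For each of the two outgoing atoms, $x^2$ is uniformly distributed between $(P-u)^2/4$ and $(P+u)^2/4$. Therefore
\begin{align}
K_+f(x)&=\frac4x\int_0^\infty dy\,y^2W(x,y)f(y),\\
W(x,y)&=\int_{|P-u|<2x<P+u}d^3p\,\frac{M(p)B(u)}{Pu}.
\end{align}
We need two estimates:
\begin{align}
0\leq W&\leq\frac{C\,e^{-\max(x^2-y^2,0)/4}}{y(1+y)^2}, \label{W1}\\
W&=y^{-3}[1+O(x^{-2})],\quad y>x\geq1. \label{W2}
\end{align}

To obtain Eq. \ref{W1}, note that $(P+u)^2\leq4(y^2+p^2)$, so only $p^2>x^2-y^2$ contributes. It then suffices to bound $\int d^3p\,e^{-p^2/4}/(Pu^2)$. Since $P+u\geq2y$, we have $1/(Pu^2)\leq[u^{-2}+(Pu)^{-1}]/(2y)$, and the integral is at most $C/y$. For $y\geq1$ it is at most $C/y^3$, because $P,u\geq y/2$ for $p<y/2$, while the region $p>y/2$ is exponentially small.

To obtain Eq. \ref{W2}, note also that $|P-u|\leq2p$, so every ${\bf p}$ with $p<x<y$ contributes. For $p<x/2$ we expand $B/(Pu)$ about $y^{-3}$, and the term linear in ${\bf p}$ averages to zero. The region $p>x/2$ adds at most $Cy^{-3}e^{-x^2/16}$.

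\textit{Fast Atoms.} Let $\chi=\Theta(x-R)$ with $R\geq1$, and define $\Lambda=-\nu+\chi K_+\chi$ on $x>R$. Suppose that $f>0$ obeys $f(y)\leq Cf(x)\max[(x/y)^4,(x/y)^N]$ for some fixed $N\geq4$. Then
\begin{equation}
\Lambda f=-\frac fx+\frac4x\int_x^\infty\frac{dy}{y}f(y)+O\!\left(\frac{f}{x^3}\right), \label{Lambda}
\end{equation}
with a constant independent of $R$. The part $y>x$ follows from Eq. \ref{W2}. By Eq. \ref{W1}, the part $y<x$ is at most
\begin{equation*}
\frac{Cf(x)}{x^2}\int_1^xdy\left(\frac xy\right)^{N+1}e^{-x(x-y)/4}\leq\frac{Cf(x)}{x^3}.
\end{equation*}
The terms of $-L$ omitted from $\Lambda$ have Gaussian decay in $x$, so this also establishes Eqs. \ref{frag} and \ref{powers}.

Now define
\begin{equation}
Z(x,\tau)=x^{-6}(x+\tau/12)^{-2}.
\end{equation}
By Eq. \ref{Phi}, $cx^2Z\leq Y\leq Cx^2Z$. Hence Eq. \ref{Lambda} applies to both $Y$ and $Z$, with $N=8$ and uniformly in $\tau$. We have $\partial_\tau Z\geq-Z/(6x)$ and $4\int_x^\infty Z\,dy/y\leq2Z/3$. We can therefore fix $R$ so large that
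\begin{equation}
(\partial_\tau-\Lambda)Z\geq\frac Zx\left[\frac16-O(x^{-2})\right]\geq\frac{Z}{12x}
\end{equation}
for $x>R$. Because $K_+$ has a non-negative kernel, $e^{\tau\Lambda}$ preserves positivity. This gives a comparison rule on $x>R$: if $|f|\leq CZ$ at $\tau=0$ and $|(\partial_\tau-\Lambda)f|\leq CZ/x$, then $|f|\leq12CZ$ for all $\tau$.

Let $h=e^{\tau\Lambda}\chi\phi_0$, extended by zero to $x\leq R$. By Eq. \ref{tail}, $h-Y=O(Z)$ at $\tau=0$. Since $Y$ solves Eq. \ref{frag}, Eq. \ref{Lambda} gives $(\partial_\tau-\Lambda)Y=O(Z/x)$. The comparison rule then yields
\begin{equation}
h=Y+O(Z),\quad x>R. \label{h}
\end{equation}
Thus $\int d^3x\,|h|\leq C(1+\tau)^{-2}$, and by Eq. \ref{energy} the energy of $h$ is $40/\tau+O(\tau^{-2})$. The function $(x^2-3)e^{-x^2/2}$ carries no number and has energy $3(2\pi)^{3/2}$. Hence, for $\tau\geq1$,
\begin{equation}
\Pi h=\frac{40\,(x^2-3)\,e^{-x^2/2}}{3(2\pi)^{3/2}\,\tau}+O(Z). \label{Pih}
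\end{equation}

\textit{Thermal Core.} Introduce the norms $\|f\|_j^2=\int d^3x\,(1+x)^{2j}f^2/M$, with scalar products $\langle\cdot,\cdot\rangle_j$. By the linearized $H$ theorem, $L$ is symmetric and non-negative for $j=0$, and $\Pi$ is the orthogonal projector on its isotropic null space.

The map $f\to xe^{x^2/4}f$ turns $K_+$ into the symmetric kernel $4yW(x,y)e^{(x^2-y^2)/4}$ on $L^2(dx)$. For $y>x$, Eq. \ref{W1} bounds this kernel by $C(1+y)^{-2}e^{-(y-x)^2/4}$, and symmetry covers $y<x$. The kernel of $K_-$ has Gaussian decay in both variables. Consequently
\begin{equation*}
(1+x)^j\nu^{-1/2}(K_+-K_-)\nu^{-1/2}(1+x)^{-j}
\end{equation*}
is Hilbert--Schmidt, and so compact, for every $j$.

For $j=0$, compactness makes zero an isolated eigenvalue of $\nu^{-1/2}L\nu^{-1/2}$. Since $\Pi$ is bounded in $\|\cdot\|_{-1/2}$, we obtain
\begin{equation}
\langle f,Lf\rangle_0\geq c\|f\|_{-1/2}^2\quad\text{if }\Pi f=0. \label{gap}
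\end{equation}
For $j=3$, the compact operator has small norm on functions supported at large $x$, which gives
\begin{equation}
\langle f,Lf\rangle_3\geq\tfrac12\|\nu^{1/2}f\|_3^2-C\|f\|^2_{-1/2}.
\end{equation}

Let $f=e^{-\tau L}f_0$ with $\Pi f_0=0$. The last two inequalities show that $\|f\|_3^2+C'\|f\|_0^2$ is non-increasing for large enough $C'$, so $\|f\|_3\leq C\|f_0\|_3$. H\"older's inequality gives $\|f\|_0\leq\|f\|_{-1/2}^{6/7}\|f\|_3^{1/7}$. Equation \ref{gap} then implies $\partial_\tau\|f\|_0^2\leq-c\|f\|_0^{7/3}\|f_0\|_3^{-1/3}$, which integrates to
\begin{equation}
\|e^{-\tau L}f_0\|_0\leq C(1+\tau)^{-3}\|f_0\|_3. \label{decay}
\end{equation}

The core $g=\phi-h$ starts from $(1-\chi)\phi_0$ and obeys
\begin{equation}
\partial_\tau g=-Lg+S,\quad S=(1-\chi)K_+h-K_-h.
\end{equation}
Equations \ref{Kminus}, \ref{W1} and \ref{h} give $|S|\leq C(1+\tau)^{-2}[(1-\chi)/x+M]$, and hence $\|S\|_3\leq C(1+\tau)^{-2}$. Put $\rho=(1-\Pi)g$. Duhamel's formula and Eq. \ref{decay} yield
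\begin{equation}
\|\rho\|_0\leq C(1+\tau)^{-2}.
\end{equation}

\textit{Pointwise Bound.} The remainder $\rho$ obeys
\begin{equation*}
(\partial_\tau+\nu)\rho=(K_+-K_-)\rho+(1-\Pi)S.
\end{equation*}
For $x\leq R$, Eqs. \ref{Kminus} and \ref{W1} with the Cauchy--Schwarz inequality bound the right-hand side by $C(1+\tau)^{-2}/x$. Since $\nu\geq c$ there, $\rho$ obeys the same bound. In this region both $\rho$ and $Y$ are therefore $O(Z)$, while $h=0$.

For $x>R$ we write the equation as
\begin{equation*}
(\partial_\tau-\Lambda)\chi\rho=K_+(1-\chi)\rho-K_-\rho+(1-\Pi)S.
\end{equation*}
The same estimates bound the right-hand side by $C(1+\tau)^{-2}e^{-x^2/4}\leq CZ/x$. The initial value is $-\Pi g(0)$, which has Gaussian decay. The comparison rule gives $\rho=O(Z)$ here as well.

Finally, conservation of number and energy implies $\Pi g=\Pi\phi_0-\Pi h$, so that $\phi=\Pi\phi_0-\Pi h+h+\rho$. Inserting Eqs. \ref{h} and \ref{Pih} gives Eq. \ref{theorem}.

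\end{document}
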